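\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbE}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{Distributed Detection with Training Data:\\ Exact Error Order and the Number of Local Decision Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a fusion center that classifies a compressed source sequence using compressed training sequences, which are $\alpha$ times as long. He, Zhou and Tan found the optimal type-II error exponent under an exponential type-I constraint. They conjectured that it is maximized by one channel for the source and one for the training data. We first sharpen their theorem by determining the optimal type-II error probability up to a constant factor. We then disprove the conjecture, for every $\alpha$ and every type-I exponent at which the problem is nontrivial, and find the correct number of channels. For an input alphabet of size $M$, at most $M+1$ channels are ever needed, and this bound is attained. Finally, we allow all $L$-level quantizers, as in the model of Tsitsiklis. Likelihood-ratio quantizers remain optimal. For $L=2$, two of them always suffice and one does not. For $3\le L<M$, at least $M-L+1$ quantizers can be necessary.
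\end{abstract}

\section{Introduction}

In distributed detection, sensors compress their observations and a fusion center decides among hypotheses. Tsitsiklis~\cite{T88} showed that, for two hypotheses with known distributions, the best error exponent is obtained when all sensors use the same rule.

He, Zhou and Tan~\cite{HZT} replaced the known distributions by training sequences, in the manner of Gutman~\cite{G89}. Their main theorem gives the optimal type-II exponent for fixed proportions of the channels. They proved that one channel is optimal as the training-to-source ratio $\alpha$ tends to infinity. For finite $\alpha$ they conjectured that the optimal proportions are deterministic~\cite[Conjecture~5]{HZT}, and they listed this conjecture and refined asymptotics as open problems. This paper addresses both.

\subsection{Main Contributions}

Firstly, we strengthen \cite[Theorem~1]{HZT} from the exponent to the exact order. If $f$ is the type-II exponent and $-\mu$ is its slope as a function of the type-I exponent $\lambda$, then the optimal type-II error probability is $\Theta(n^{-(1+\mu)/2}e^{-nf})$. No assumption on supports is needed.

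Secondly, we optimize the proportions. We give a minimax formula for the best exponent and show that $M+1$ channels attain it. For every $M\ge2$, every $\alpha$ and every nontrivial $\lambda$, we construct $M+1$ channels that give a positive exponent together, but exponent zero if any one is left out.

Finally, we treat the class of all $L$-level quantizers. Here the worst-case number of rules needed is exactly two if $L=2<M$. It lies between $M-L+1$ and $M+1$ if $3\le L<M$.

\subsection{Related Works}

The closest work is~\cite{HZT}. We know of no later progress on its conjecture. Refined asymptotics without compression, under a constant constraint on one error probability, appear in~\cite{ZTM,HRK}.

For two simple hypotheses, the prefactor $n^{-(1+\mu)/2}$ was stated by Csisz\'ar and Longo~\cite{CL}; see Lungu and Kontoyiannis~\cite{LK} for finite-sample bounds and history. Vera-Sig\"uenza and Esposito~\cite{VE} recently obtained it for composite testing between compact convex classes of fully supported distributions. In our problem the samples are not identically distributed, their null laws are tied together by a common parameter, and supports are arbitrary. We use the known idea of testing against a closest pair and controlling the rest of a convex hypothesis by first-order optimality; see Goldenshluger, Juditsky and Nemirovski~\cite{GJN} and~\cite{VE}. The R\'enyi form of a Hoeffding exponent is classical~\cite{B74}.

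Saddle-point certificates and Carath\'eodory-type support bounds are standard in the design of discriminating experiments; see, e.g.,~\cite{AF}. For known distributions, the optimality of likelihood-ratio quantizers is treated in~\cite{T93}. Benefits from using more than one quantizer have been found in sequential problems~\cite{NWJ,WM}, which have no training data.

\subsection{Paper Outline}

Section~\ref{sec:binary} treats an arbitrary finite set of channels, and Section~\ref{sec:all} treats the set of all quantizers. Section~\ref{sec:concl} lists what remains open. All proofs are in the appendices.

\subsection{Notation}

We write $[M]=\{1,\dots,M\}$, $U$ for the uniform distribution on $\cX$, $PW$ for the output distribution of a channel $W$ with input $P$, and $\be_k$ for a standard basis vector. Logarithms are natural and $0\cdot\infty=0$. Relative entropy is $D(\cdot\|\cdot)$, its binary version is $d(\cdot\|\cdot)$, and $\varphi(t)=t\log t$. For $\mu>0$ we always put $s=\mu/(1+\mu)$. The R\'enyi divergence of order $s$ is
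\[
D_s(r\|p)=-(1+\mu)\log\sum_z r(z)^sp(z)^{1-s}.
\]

\section{Binary Distributed Detection with Training Samples}\label{sec:binary}

\subsection{Problem Formulation}

We use the model of~\cite{HZT}. Let $\cW=\{W_k\}_{k\in[K]}$ be channels from $\cX=[M]$ to $[L]$. Two independent training sequences of length $\alpha n$ are i.i.d.\ according to $P_1$ and $P_2$, where $0<\alpha<\infty$. Under $\rH_\nu$, an independent source sequence of length $n$ is i.i.d.\ according to $P_\nu$. A fraction $a_k$ of the source symbols, and a fraction $b_k$ of each training sequence, pass through $W_k$. The fusion center sees the outputs and knows which channel produced each one.

We call $(\ba,\bb)$ a \emph{design}. It \emph{uses} $W_k$ if $a_k+b_k>0$. It is \emph{deterministic} if it equals $(\be_k,\be_l)$ for some $k$ and $l$.

Fix $\lambda>0$ and a target pair $(P_1,P_2)$. With $\beta_\nu$ the probability of error under $\rH_\nu$, let
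\[
\beta_n^*=\min\big\{\beta_2(\gamma,P_1,P_2):\ \beta_1(\gamma,\tilde P_1,\tilde P_2)\le e^{-n\lambda}\text{ for all }(\tilde P_1,\tilde P_2)\big\},
\]
where the minimum is over tests $\gamma$. The quantity $E^*$ of~\cite{HZT} is $-\frac1n\log\beta_n^*$.

\subsection{Definitions}

Divide the source outputs and the outputs of the first training sequence into \emph{groups} $j$, one for each positive $a_k$ and one for each positive $b_k$. The weight, channel and target law $(w_j,V_j,p_j)$ of a group are $(a_k,W_k,P_2W_k)$ in the first case and $(\alpha b_k,W_k,P_1W_k)$ in the second. The exponent in \cite[Theorem~1]{HZT} is
\begin{equation}\label{eq:f}
f_\alpha(\ba,\bb,\lambda)=\min_{R,(Q_j)}\Big\{\sum_jw_jD(Q_j\|p_j):\ \sum_jw_jD(Q_j\|RV_j)\le\lambda\Big\},
\end{equation}
where $R$ ranges over distributions on $\cX$.

The formula in~\cite{HZT} has further nonnegative terms for the second training sequence, in both the objective and the constraint. They all vanish when their variables are set to $P_2W_k$ and $P_2$. Thus the processing of that sequence is immaterial, and \eqref{eq:f} is also the exponent in the setting of \cite[Conjecture~5]{HZT}.

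Define
\begin{align*}
\Phi_\mu(R|\ba,\bb)&=\sum_jw_jD_s(RV_j\|p_j), & F_\mu(\ba,\bb)&=\min_R\Phi_\mu(R|\ba,\bb),\\
G(\ba,\bb)&=\min_R\sum_jw_jD(p_j\|RV_j), & \lambda_\alpha&=\log(1+\alpha)+\alpha\log(1+1/\alpha),
\end{align*}
and let $\theta=\alpha/(1+\alpha)$.

\begin{lemma}\label{lem:dual}
The following hold.
\begin{enumerate}
\item[(i)] $f_\alpha(\ba,\bb,\lambda)=\sup_{\mu>0}\{F_\mu(\ba,\bb)-\mu\lambda\}$.
\item[(ii)] $f_\alpha(\ba,\bb,\lambda)>0$ if and only if $G(\ba,\bb)>\lambda$. Moreover, $0\le F_\mu\le\mu G\le\mu\lambda_\alpha$.
\item[(iii)] $F_\mu$ and $G$ are jointly continuous in $(\mu,\ba,\bb,P_1,P_2)$, and $G$ is convex in $(P_1,P_2)$.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:dual} contains the proof. By (ii), every exponent is zero when $\lambda\ge\lambda_\alpha$. The nontrivial range is therefore $0<\lambda<\lambda_\alpha$.

\subsection{Main Results}

In our first theorem, $(\ba,\bb)$ denotes the exact proportions at length $n$.

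\begin{theorem}\label{thm:order}
Write $f=f_\alpha(\ba,\bb,\lambda)$.
\begin{enumerate}
\item[(i)] For every $n$, $\beta_n^*\le e^{-nf}$.
\item[(ii)] Let $0<\epsilon<\lambda$. There are $C$ and $n_0$, depending only on $(\epsilon,\alpha,\lambda,P_1,P_2,\cW)$, with the following property. If $n\ge n_0$, $f\ge\epsilon$ and $f_\alpha(\ba,\bb,\lambda-\epsilon)<\infty$, then $\mu=-\partial f/\partial\lambda$ exists and
\begin{equation}\label{eq:order}
C^{-1}n^{-(1+\mu)/2}e^{-nf}\le\beta_n^*\le C\,n^{-(1+\mu)/2}e^{-nf}.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:order}. We make two remarks.

Firstly, suppose that the proportions converge, as assumed in~\cite{HZT}, and that $\lambda$ is interior to the interval on which the limiting exponent is positive and finite. Then the hypotheses of (ii) hold for some $\epsilon$ and all large $n$, and
\[
E^*=f+\frac{1+\mu}{2}\cdot\frac{\log n}{n}+O\Big(\frac1n\Big).
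\]
The coefficient of $\log n/n$ involves the alphabets and the number of channels only through the slope $\mu$.

Secondly, our tests meet the type-I constraint for all pairs of distributions, but they are tuned to the target pair. The definition of $E^*$ allows this. The test of~\cite{HZT} needs no such tuning, and we make no claim that it attains \eqref{eq:order}.

\subsection{Optimal Proportions of Local Decision Rules}

Let $f^*_\alpha(\lambda)=\sup_{\ba,\bb}f_\alpha(\ba,\bb,\lambda)$.

\begin{theorem}\label{thm:design}
For any $\cW$ and $(P_1,P_2)$, we have $f^*_\alpha(\lambda)=\sup_{\mu>0}\{F^*_\mu-\mu\lambda\}$, where
\begin{equation}\label{eq:minimax}
F_\mu^*:=\max_{\ba,\bb}F_\mu(\ba,\bb)=\min_R\Big[\max_kD_s(RW_k\|P_2W_k)+\alpha\max_kD_s(RW_k\|P_1W_k)\Big].
\end{equation}
The supremum defining $f^*_\alpha(\lambda)$ may be restricted to designs with
\[
|\supp\ba|+|\supp\bb|\le M+1 .
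\]
If $P_1$ and $P_2$ have full support, such a design attains it.
\end{theorem}

The bound cannot be lowered anywhere in the nontrivial range, even if a channel shared by $\ba$ and $\bb$ is counted only once.

\begin{theorem}\label{thm:tight}
Let $M\ge2$, $\alpha>0$ and $0<\lambda<\lambda_\alpha$. There are $M+1$ channels with binary outputs, and a pair $(P_1,P_2)$ of full support, such that $f^*_\alpha(\lambda)>0$ while every design that leaves a channel unused has exponent zero.
\end{theorem}

These theorems are proved in Appendices~\ref{app:design} and~\ref{app:tight}. A deterministic design uses at most two channels, so Theorem~\ref{thm:tight} disproves \cite[Conjecture~5]{HZT}.

The gain from mixing need not be small. Let $M=4$, let $W_x$ report the indicator of $\{X=x\}$, and let $P_1$ and $P_2$ be uniform on $\{1,2\}$ and $\{3,4\}$. Take $\ba=(\frac12,\frac12,0,0)$ and $\bb=(0,0,\frac12,\frac12)$. A finite objective in \eqref{eq:f} forces every $Q_j$ to be the point mass at $0$, and then the constraint function is at least $\min\{1,\alpha\}/2$. So the exponent is infinite for $\lambda<\min\{1,\alpha\}/2$. If instead a design omits $W_x$, the same $Q_j$ together with the point mass $R$ at $x$ show that its exponent is at most $(1+\alpha)\log2$.

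\section{Distributed Detection with All Quantizers Available}\label{sec:all}

\subsection{Problem Formulation}

In~\cite{T88} the sensors choose among deterministic rules. Let $\cW_L$ be the set of all partitions of $\cX$ into at most $L$ cells, viewed as channels. Randomized $L$-level rules would not increase \eqref{eq:minimax}, because $D_s(RW\|PW)$ is convex in $W$.

Throughout this section, $\cW=\cW_L$ and $P_1,P_2$ have full support. A \emph{threshold rule} is a partition whose cells are preimages of intervals under $x\mapsto P_1(x)/P_2(x)$.

\subsection{Main Results}

\begin{theorem}\label{thm:threshold}
For every $L$, $\alpha$ and $\lambda$, some optimal design uses only threshold rules, and at most $M+1$ of them.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $L=2$.
\begin{enumerate}
\item[(i)] For every $M$, $\alpha$, $\lambda$ and $(P_1,P_2)$, some optimal design uses at most two rules, and they are threshold rules. Moreover,
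\begin{equation}\label{eq:factor}
f^*_\alpha(\lambda)\le2\max_kf_\alpha(\be_k,\be_k,\lambda/2).
\end{equation}
\item[(ii)] For every $M\ge3$, $\alpha>0$ and $0<\lambda<\lambda_\alpha$, there is a pair $(P_1,P_2)$ such that $f^*_\alpha(\lambda)>0$ while every deterministic design has exponent zero.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:many}
Let $3\le L<M$, $\alpha>0$ and $0<\lambda<\lambda_\alpha$. There is a pair $(P_1,P_2)$ such that $f^*_\alpha(\lambda)>0$ while every design that uses at most $M-L$ rules has exponent zero.
\end{theorem}

The proofs occupy Appendices~\ref{app:threshold}--\ref{app:many}. Two consequences deserve mention.

Firstly, Theorem~\ref{thm:two}(i) is the analogue of Tsitsiklis' theorem for one-bit sensors with training data. By \eqref{eq:factor}, a single rule with twice as many source and training samples matches the best mixture at the level of exponents. The design in the proof of (ii) mixes only two quantizers, so the conjecture already fails for $K=2$ deterministic channels and $M=3$.

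Secondly, Theorem~\ref{thm:many} shows that there is no such analogue for $L\ge3$. No bound depending only on $L$, $\alpha$ and $\lambda$ limits the number of rules.

\section{Conclusion and Future Work}\label{sec:concl}

We determined the order of the optimal type-II error probability in the model of~\cite{HZT}. We also found the exact worst-case number of channels, both for general channel sets and for the set of all one-bit quantizers.

For the set of all $L$-level quantizers with $3\le L<M$, we have not closed the gap between $M-L+1$ and $M+1$. We have not identified the constant in \eqref{eq:order}. The $m$-ary problem with rejection at finite $\alpha$ is also left for future work.

\appendices

\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

If $q\propto r^sp^{1-s}$ is well defined, then
\begin{equation}\label{eq:var}
D(Q\|p)+\mu D(Q\|r)=D_s(r\|p)+(1+\mu)D(Q\|q).
\end{equation}
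Otherwise the left side and $D_s(r\|p)$ are both infinite.

The objective and the constraint in \eqref{eq:f} are convex and lower semicontinuous on a compact convex set. Hence $x\mapsto f_\alpha(\ba,\bb,x)$ is convex, lower semicontinuous and nonincreasing. It vanishes exactly when $Q_j=p_j$ is feasible, that is, when $x\ge G$. By \eqref{eq:var},
\begin{equation}\label{eq:conj}
F_\mu=\inf_x\{f_\alpha(\ba,\bb,x)+\mu x\}.
\end{equation}
Fenchel--Moreau duality gives (i); the value $\mu=0$ may be omitted because $F_\mu\ge0$. Taking $x=G$ gives $F_\mu\le\mu G$. Taking $R=\theta P_1+(1-\theta)P_2$ gives $G\le\lambda_\alpha$. This proves (ii).

Both $F_\mu$ and $G$ are minima of jointly lower semicontinuous functions over a compact set, so they are lower semicontinuous. Replacing $R$ by $(1-\omega)R+\omega U$ increases $D_s(RW\|p)$ by at most $-\mu\log(1-\omega)$, and $D(p\|RW)$ by at most $-\log(1-\omega)$. So both minima are infima over $R$ of full support. For such $R$ all terms are finite and continuous in the parameters, which gives upper semicontinuity. Convexity of $G$ follows from joint convexity of $D$. \hfill$\square$

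\section{Proof of Theorem~\ref{thm:order}}\label{app:order}

\subsection{Preliminaries}

Fix $\mu>0$ and a minimizer $R^*$ of $\Phi_\mu$. Put
\[
r_j=R^*V_j,\qquad Z_j=\sum_zr_j(z)^sp_j(z)^{1-s}\in(0,1],\qquad q_j=r_j^sp_j^{1-s}/Z_j .
\]

\begin{lemma}\label{lem:tilt}
For every group, $\supp p_j\subseteq\supp r_j$. In particular, each term of $\Phi_\mu$ is differentiable at $R^*$. For every $R$,
\begin{equation}\label{eq:foc}
\sum_jw_j\big(m_j(R)-1\big)\le0,\quad\text{where}\quad m_j(R)=\sum_{z\in\supp p_j}RV_j(z)\frac{q_j(z)}{r_j(z)} .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $r_j(z)=0<p_j(z)$. Then $UV_j(z)>0$. Passing to $(1-\omega)R^*+\omega U$ increases $Z_j$ by order $\omega^s$ and decreases no other $Z_{j'}$ by more than $O(\omega)$. This contradicts minimality. The derivative of $\Phi_\mu$ at $R^*$ in the direction $R-R^*$ is $-\mu\sum_jw_j(m_j(R)-1)$, and it must be nonnegative.
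\end{proof}

Let $\ell_j=\log(q_j/r_j)$ on $\supp p_j$, and $\ell_j=-\infty$ elsewhere. Let $T$ be the sum of $\ell_j(z)$ over all outputs $z$ of all groups $j$. Write $\bbP_R$ for the law under $\rH_1$ with $\tilde P_1=R$. By \eqref{eq:foc} and $m\le e^{m-1}$,
\begin{equation}\label{eq:evalue}
\bbE_R[e^T]=\prod_jm_j(R)^{nw_j}\le1\quad\text{for every }R.
\end{equation}

Write $\bbP_2$ for the law under $\rH_2$ and the target pair. Let $\bbQ$ be the law under which the outputs of group $j$ are i.i.d.\ $q_j$, independently across groups, and the second training sequence has its target law. On $\supp p_j$ we have
\begin{equation}\label{eq:ratio}
p_j/q_j=Z_j^{1+\mu}(q_j/r_j)^\mu ,
\end{equation}
and therefore
\begin{equation}\label{eq:change}
\mathrm d\bbP_2=e^{-nF_\mu+\mu T}\,\mathrm d\bbQ .
\end{equation}

Consider the test that declares $\rH_2$ if and only if $T\ge n\lambda$. By \eqref{eq:evalue} it meets the type-I constraint. By \eqref{eq:change} its type-II error is at most $e^{-n(F_\mu-\mu\lambda)}$. Optimizing over $\mu$ proves (i).

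For (ii), let $c$ and $C$ denote positive constants with the dependence stated in the theorem; their values may change from line to line. Let $p_{\min}$ be the least positive entry of the vectors $P_\nu W_k$. Any finite value of \eqref{eq:f} is at most $(1+\alpha)\log(1/p_{\min})$, and its value at $\lambda_\alpha$ is zero. By the hypotheses and convexity, $f_\alpha(\ba,\bb,\cdot)$ has a subgradient $-\mu$ at $\lambda$, and every such $\mu$ lies in $[c,C]$.

By \eqref{eq:conj}, $F_\mu=f+\mu\lambda$. Let $(R^*,(Q_j))$ attain \eqref{eq:f}. Then
\[
F_\mu\le\sum_jw_j\big[D(Q_j\|p_j)+\mu D(Q_j\|R^*V_j)\big]\le f+\mu\lambda,
\]
so equality holds throughout. By \eqref{eq:var}, $R^*$ minimizes $\Phi_\mu$ and $Q_j=q_j$. Thus
\[
\bbE_\bbQ[T]=n\lambda,\qquad \sum_jw_jD(q_j\|p_j)=f .
\]
A second subgradient would give the same $q_j$ for two values of $s$. This forces $q_j=p_j$ for all $j$, contradicting $f>0$. So the derivative exists.

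Some group $j$ has $w_jD(q_j\|p_j)\ge\epsilon/(2K)$, hence $w_j\ge c$ and $D(q_j\|p_j)\ge c$. For this group, \eqref{eq:foc} with $R=U$ gives $q_j/r_j\le C$. Then \eqref{eq:ratio} gives $q_j\ge c$ on $\supp p_j$. The function $\log(q_j/p_j)$ is at least $c$ at some $z\in\supp p_j$ and at most $0$ at some $z'\in\supp p_j$. By \eqref{eq:ratio}, $|\ell_j(z)-\ell_j(z')|\ge c$.

It follows that $\mathrm{Var}_\bbQ(T)\ge cn$. In every group, $\ell_j$ equals $\mu^{-1}\log(p_j/q_j)$ plus a constant on $\supp p_j$. Its second and third absolute central moments under $q_j$ are therefore at most $C$.

\subsection{Achievability}

Let $\cE$ be the event that $z$ and $z'$ each occur at least $c_1n$ times in the group just chosen. For a small constant $c_1$, Hoeffding's inequality gives $\bbQ(\cE^{\mathrm c})\le2e^{-cn}$.

We claim that, under \emph{any} law that is i.i.d.\ within groups and independent across groups,
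\begin{equation}\label{eq:anti}
\Pr\big(\cE,\ x\le T\le x+1\big)\le C/\sqrt n\quad\text{for all real }x.
\end{equation}
To see this, condition on the set of positions in the chosen group that carry $z$ or $z'$, and on all the other outputs. Suppose that this set has size $m$. The number $k$ of occurrences of $z$ is binomial. When $T$ is finite, it is affine in $k$ with slope at least $c$ in absolute value. So at most $C$ values of $k$ put $T$ in $[x,x+1]$. By Stirling's bounds, each value with $k,m-k\ge c_1n$ has probability at most
\[
\sqrt{\frac{m}{2\pi k(m-k)}}\le\frac{C}{\sqrt n},
\]
whatever the success probability is. This proves \eqref{eq:anti}.

Put $t=n\lambda-\frac12\log n+A$ for a constant $A$. Declare $\rH_2$ if and only if
\[
T\ge n\lambda+\log2,\qquad\text{or}\qquad\cE\text{ occurs and }T\ge t .
\]
By \eqref{eq:evalue}, the first event has $\bbP_R$-probability at most $\frac12e^{-n\lambda}$. For the second, we may assume $\bbE_R[e^T]>0$ and tilt $\bbP_R$ by $e^T$. The tilted law is again i.i.d.\ within independent groups. Using \eqref{eq:evalue} and summing \eqref{eq:anti} over unit intervals,
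\[
\bbP_R(\cE,\,T\ge t)\le\sum_{i\ge0}e^{-t-i}\frac{C}{\sqrt n}\le Ce^{-A}e^{-n\lambda}.
\]
For large enough $A$, the type-I constraint therefore holds for all $R$. Similarly, \eqref{eq:change} and \eqref{eq:anti} give
\[
\beta_2\le e^{-nF_\mu}\Big(\frac{Ce^{\mu t}}{\sqrt n}+2^\mu e^{\mu n\lambda}\,\bbQ(\cE^{\mathrm c})\Big)\le Cn^{-(1+\mu)/2}e^{-nf}.
\]

\subsection{Converse}

The Berry--Esseen theorem for independent summands and the moment bounds above show that the distribution function of $T$ under $\bbQ$ is uniformly within $C/\sqrt n$ of a Gaussian one. This Gaussian has mean $n\lambda$ and variance in $[cn,Cn]$, so its density is at least $c/\sqrt n$ within distance $\sqrt n$ of the mean. Hence there is a constant $C_0$ such that, for $n\ge n_0$, the event
\[
\mathcal I=\big\{-C_0\le T-n\lambda+\tfrac12\log n\le0\big\}
\]
has $\bbQ(\mathcal I)\ge2/\sqrt n$.

Apply the type-I constraint to the pair $(R^*,P_2)$. On $\mathcal I$, the likelihood ratio of this null law to $\bbQ$ is $e^{-T}\ge\sqrt n\,e^{-n\lambda}$. So an admissible test declares $\rH_2$ on a part of $\mathcal I$ of $\bbQ$-mass at most $1/\sqrt n$. It declares $\rH_1$ on the rest, and \eqref{eq:change} yields
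\[
\beta_2\ge n^{-1/2}\exp\big\{-nF_\mu+\mu\big(n\lambda-\tfrac12\log n-C_0\big)\big\}\ge c\,n^{-(1+\mu)/2}e^{-nf}.
\]
This proves (ii).

It remains to justify the first remark after the theorem. By Lemma~\ref{lem:dual}, $f$ is lower semicontinuous in the design, so $f\ge\epsilon$ persists near the limiting design for small $\epsilon$. Next take a feasible point of finite cost for the limiting design at $\lambda-2\epsilon$. Mix $R$ with a little of $U$, and set $Q_j=p_j$ for groups absent from the limiting design. The resulting point is feasible at $\lambda-\epsilon$, with finite cost, for all nearby designs. \hfill$\square$

\section{Proof of Theorem~\ref{thm:design}}\label{app:design}

The first formula follows from Lemma~\ref{lem:dual}(i) by exchanging suprema. For $R$ of full support, $\Phi_\mu$ is finite, continuous, convex in $R$ and linear in the design, and the set of designs is compact and convex. Sion's minimax theorem gives \eqref{eq:minimax} with infima over such $R$. The mixing bound in Appendix~\ref{app:dual} extends both sides to all $R$.

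Fix $\mu$. Among the maximizers of $F_\mu$, choose one with $|\supp\ba|+|\supp\bb|$ minimal, and let $R^*$ minimize its $\Phi_\mu$. Suppose that this sum exceeds $M+1$. Perturb the positive coordinates of the design, requiring that $\sum_ka_k$ and $\sum_kb_k$ stay fixed and that the gradient of $\Phi_\mu$ at $R^*$ along the simplex stay fixed. The gradients exist by Lemma~\ref{lem:tilt}. These are $2+(M-1)$ homogeneous linear equations, so they have a nonzero solution.

Along the resulting segment of designs, $R^*$ remains a minimizer by convexity. Thus $F_\mu$ is affine on the segment. It is maximal at an interior point, so it is constant. An endpoint is then a maximizer with smaller support, a contradiction.

If $P_1$ and $P_2$ have full support, then $F_\mu\le\Phi_\mu(U)\le(1+\alpha)\log(1/p_{\min})$, by \eqref{eq:var} with $Q=r$. Also $F_\mu\le\mu\lambda_\alpha$. So if $f^*_\alpha(\lambda)>0$, the supremum over $\mu$ may be restricted to a compact subset of $(0,\infty)$, where it is attained. If $f^*_\alpha(\lambda)=0$, every design is optimal. \hfill$\square$

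\section{Proof of Theorem~\ref{thm:tight}}\label{app:tight}

We need two lemmas, both of which are used again later.

Let $R$, $P_1$ and $P_2$ have full support. Put $u_k=D(P_2W_k\|RW_k)$ and $v_k=D(P_1W_k\|RW_k)$. Call a design \emph{balanced} if $\ba$ is supported on the maximizers of $u_k$, $\bb$ is supported on the maximizers of $v_k$, and the function
\begin{equation}\label{eq:bal}
x\mapsto\sum_k\sum_zW_k(z|x)\,\frac{a_k\,P_2W_k(z)+\alpha b_k\,P_1W_k(z)}{RW_k(z)}
\end{equation}
is constant on $\cX$. Outputs with $RW_k(z)=0$ are omitted.

\begin{lemma}\label{lem:cert}
Suppose that $\max_ku_k+\alpha\max_kv_k=\lambda$, that a balanced design exists, and that every balanced design uses at least $k_0$ channels. Then, for some target pair of full support, $f^*_\alpha(\lambda)>0$ and every design using fewer than $k_0$ channels has exponent zero.
\end{lemma}

\begin{proof}
We have $G(\ba,\bb)\le\sum_k(a_ku_k+\alpha b_kv_k)\le\lambda$. The function \eqref{eq:bal} is the negative gradient at $R$ of the convex function whose minimum is $G$. So $G(\ba,\bb)=\lambda$ exactly for balanced designs. The designs using fewer than $k_0$ channels form a compact set, and the maximum of $G$ on this set is therefore below $\lambda$.

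Replace $P_\nu$ by $P_\nu+\omega(P_\nu-R)$ for a small $\omega>0$. By continuity, that maximum stays below $\lambda$. Since $G$ is convex in the target pair and vanishes at $(R,R)$, a previously balanced design now has $G\ge(1+\omega)\lambda$. Apply Lemma~\ref{lem:dual}(ii).
\end{proof}

\begin{lemma}\label{lem:bin}
Parametrize the pairs $0\le x_2<x_1\le1$ by $r\in(0,1)$ and $\sigma>0$ through
\[
x_1=r+(1-\theta)\sigma\sqrt{r(1-r)},\qquad x_2=r-\theta\sigma\sqrt{r(1-r)} .
\]
Put $u(r,\sigma)=d(x_2\|r)$ and $v(r,\sigma)=d(x_1\|r)$. Both are strictly increasing in $\sigma$. In $r$, the function $u$ is strictly decreasing and $v$ is strictly increasing. The pair $(u,v)$ determines $(r,\sigma)$.
\end{lemma}

\begin{proof}
Monotonicity in $\sigma$ is clear. Let $t=\sqrt{(1-r)/r}$, and let $S$ equal $t$ with probability $r$ and $-1/t$ otherwise. Then $u=\bbE\varphi(1-\theta\sigma S)$ and $v=\bbE\varphi(1+(1-\theta)\sigma S)$. For smooth $h$,
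\[
\frac{\mathrm d}{\mathrm dt}\bbE h(S)=\frac2{1+t^2}\Big[\frac{h'(t)+h'(-1/t)}2-\frac{h(t)-h(-1/t)}{t+1/t}\Big].
\]
The bracket is positive if $h'$ is strictly convex, and negative if $h'$ is strictly concave. Since $\varphi'''<0$, monotonicity in $r$ follows.

The admissible region is $(1-\theta)\sigma\le t\le1/(\theta\sigma)$. Take two admissible points with $\sigma\le\sigma'$. We can move from the first to the second by changing $r$ and then increasing $\sigma$. If the points differ, at least one of $u$ and $v$ strictly increases. This proves injectivity.
\end{proof}

We now prove the theorem. Let $R=\theta P_1+(1-\theta)P_2$, and let $\mathcal Y$ be the $(M-1)$-dimensional space of functions on $\cX$ with $R$-mean zero. Every nonconstant binary-output channel has the form
\[
W_{r,y}(1|x)=r+\sqrt{r(1-r)}\,y(x),\qquad y\in\mathcal Y .
\]
Put $\sigma(y)=\sum_x(P_1(x)-P_2(x))y(x)$. If $\sigma(y)>0$, the two divergences of this channel are $u(r,\sigma(y))$ and $v(r,\sigma(y))$. Using $\alpha(1-\theta)=\theta$, a direct computation shows that, for channels $W_k=W_{r_k,y_k}$, the function \eqref{eq:bal} equals
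\begin{equation}\label{eq:lin}
1+\alpha-\theta\sum_k(a_k-b_k)\Gamma_k,\qquad\text{where }\Gamma_k=\sigma(y_k)\,y_k\in\mathcal Y .
\end{equation}

If $P_1$ and $P_2$ have disjoint supports and the channel indicates $\supp P_1$, then $u+\alpha v=\lambda_\alpha$. Perturbing this, we obtain $P_1,P_2$ of full support and a channel $W_{r,y}$ with positive entries, $\sigma(y)>0$ and $u+\alpha v>\lambda$. Choose $r_0>r$ so close to $r$ that $W_{r_0,y}$ also has positive entries. Then shrink $y$ to a positive multiple $y_0$ for which $\sigma_0=\sigma(y_0)$ satisfies
\[
u(r,\sigma_0)+\alpha v(r_0,\sigma_0)=\lambda .
\]
Let $W_0=W_{r_0,y_0}$ and $\Gamma_0=\sigma_0y_0$.

Choose affinely independent $\Gamma_1,\dots,\Gamma_M\in\mathcal Y$, close to $\Gamma_0$ and with average $\Gamma_0$. Put $y_k=\Gamma_k/\sqrt{\sigma(\Gamma_k)}$, so that $\sigma(y_k)y_k=\Gamma_k$ and $y_k$ is close to $y_0$. By strict monotonicity in $r$, there is $r_k$ close to $r$ with $u(r_k,\sigma(y_k))=u(r,\sigma_0)$. Let $W_k=W_{r_k,y_k}$.

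If the $\Gamma_k$ are close enough to $\Gamma_0$, these are valid channels, and Lemma~\ref{lem:bin} gives
\[
u_1=\dots=u_M>u_0,\qquad v_0>\max_{k\ge1}v_k,\qquad u_1+\alpha v_0=\lambda .
\]
By \eqref{eq:lin}, a design is balanced if and only if $b_0=1$, $a_0=0$ and $\sum_{k\ge1}a_k\Gamma_k=\Gamma_0$. The only solution has $a_1=\dots=a_M=1/M$. Lemma~\ref{lem:cert} with $k_0=M+1$ completes the proof. \hfill$\square$

\section{Proof of Theorem~\ref{thm:threshold}}\label{app:threshold}

Fix $\mu$. Let $(\ba,\bb)$ be a maximizer of $F_\mu$ using at most $M+1$ rules in the sense of Theorem~\ref{thm:design}, and let $R$ attain the minimum in \eqref{eq:minimax}. Then $R$ minimizes $\Phi_\mu(\cdot|\ba,\bb)$. The rules in $\supp\ba$ attain the first maximum in \eqref{eq:minimax}, and those in $\supp\bb$ attain the second. By Lemma~\ref{lem:tilt}, all their cells have positive $R$-mass.

Write $\rho_\nu=R/P_\nu$. For $W\in\supp\ba$, let $g_W(x)$ be the partial derivative of $D_s(RW\|P_2W)$ with respect to $R(x)$. If $x$ lies in the cell $\mathcal C$, then
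\[
g_W(x)=-\mu\bar\rho_{\mathcal C}^{\,s-1}/Z,\qquad\text{where}\quad\bar\rho_{\mathcal C}=\frac{R(\mathcal C)}{P_2(\mathcal C)},\quad Z=\sum_{\mathcal C}P_2(\mathcal C)\bar\rho_{\mathcal C}^{\,s}.
\]
This is strictly increasing in $\bar\rho_{\mathcal C}$. Define $h_W$ in the same way for $W\in\supp\bb$, with $P_1$ in place of $P_2$.

We claim that $\rho_2(x)\le\rho_2(y)$ implies $g_W(x)\le g_W(y)$. Suppose instead that $x\in\mathcal C$, $y\in\mathcal C'$ and $\bar\rho_{\mathcal C}>\bar\rho_{\mathcal C'}$. Let $\tau_{\mathcal C}$ be the tangent to $t\mapsto t^s$ at $\bar\rho_{\mathcal C}$. Then
\[
Z=\sum_{\mathcal C}\sum_{x'\in\mathcal C}P_2(x')\,\tau_{\mathcal C}(\rho_2(x')).
\]
After any reassignment of symbols, the same sum, with the old tangents, is an upper bound on the new $Z$. The bound is strict if a nonempty cell has changed its ratio.

The lines $\tau_{\mathcal C}$ and $\tau_{\mathcal C'}$ cross at some $t_0\in(\bar\rho_{\mathcal C'},\bar\rho_{\mathcal C})$. If $\rho_2(x)\le t_0$, move $x$ to $\mathcal C'$. Otherwise $\rho_2(y)>t_0$, and we move $y$ to $\mathcal C$. The sum does not increase. The cell that loses a symbol stays nonempty and changes its ratio. So $Z$ strictly decreases, contradicting the optimality of $W$. This proves the claim. In the same way, $h_W$ is a nondecreasing function of $\rho_1$.

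Put $g=\sum_Wa_Wg_W$ and $h=\alpha\sum_Wb_Wh_W$. Since $R$ is a minimizer, $g+h$ equals a constant on $\supp R$ and is at least that constant elsewhere. If $R(x)=0$, the claim shows that both $g$ and $h$ are minimal at $x$. Hence
\begin{equation}\label{eq:const}
g+h\ \text{ is constant on }\cX .
\end{equation}

Now suppose that $g_W(x)<g_W(y)$ for some $W\in\supp\ba$. Then $\rho_2(x)<\rho_2(y)$, and so $g(x)<g(y)$. By \eqref{eq:const}, $h(x)>h(y)$, and so $\rho_1(x)>\rho_1(y)$. Together these give $P_1(x)/P_2(x)<P_1(y)/P_2(y)$. Thus the level sets of $g_W$ form a threshold rule.

That rule is obtained from $W$ by merging cells of equal ratio, which changes neither $D_s(RW\|P_2W)$ nor $g_W$. Replace each $W\in\supp\ba$ by it, and treat $\supp\bb$ likewise. The value and the gradient of $\Phi_\mu$ at $R$ are unchanged, so $F_\mu$ is unchanged, and neither support grows. Taking an optimal $\mu$, as in Appendix~\ref{app:design}, completes the proof. \hfill$\square$

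\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

\subsection{Two Rules Suffice}

Take the design of threshold rules from Appendix~\ref{app:threshold}. For $L=2$, a nontrivial threshold rule is given by an upper level set of $P_1/P_2$. The functions $g_W$ and $h_W$ are affine in the indicator of that set. The indicators of distinct nontrivial nested sets are linearly independent modulo constants. So \eqref{eq:const} implies that $a_Wg_W+\alpha b_Wh_W$ is constant for \emph{each} used rule $W$, where terms of zero weight are omitted. That is, $R$ separately minimizes each of the functions
\begin{equation}\label{eq:sep}
R'\mapsto a_WD_s(R'W\|P_2W)+\alpha b_WD_s(R'W\|P_1W).
\end{equation}

Consider multipliers $t_W\ge0$ on the used rules such that $\sum_Wt_Wa_W=\sum_Wt_Wb_W=1$. For the design $(t_Wa_W,t_Wb_W)_W$, the distribution $R$ is still a minimizer. The minimum is still $F_\mu^*$, since all rules involved attain their respective maxima in \eqref{eq:minimax}. The multipliers form a nonempty polytope defined by two equations, and a vertex of it has at most two nonzero coordinates. Taking an optimal $\mu$ proves the first assertion.

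The minimum of \eqref{eq:sep} is at most $\max\{a_W,b_W\}F_\mu(\be_W,\be_W)$. Summing over $W$ gives $F^*_\mu\le2\max_WF_\mu(\be_W,\be_W)$. Now \eqref{eq:factor} follows from Lemma~\ref{lem:dual}(i).

\subsection{Deterministic Designs Do Not Suffice}

Let
\[
\Lambda(x_1,x_2)=\min_r\big[d(x_2\|r)+\alpha d(x_1\|r)\big].
\]
The minimum is attained at $r=\theta x_1+(1-\theta)x_2$. The function $\Lambda$ is convex and continuous, vanishes on the diagonal, and is invariant under $(x_1,x_2)\mapsto(1-x_1,1-x_2)$. Also $\Lambda(1,0)=\lambda_\alpha$. Choose $p,q\in(0,1)$ with $\Lambda(p,0)=\Lambda(1,1-q)=\lambda$, and set
\[
P_1=\Big(p,\tfrac{1-p}{M-2},\dots,\tfrac{1-p}{M-2},0\Big),\qquad
P_2=\Big(0,\tfrac{1-q}{M-2},\dots,\tfrac{1-q}{M-2},q\Big).
\]
We will restore full support at the end.

We first show that $G\le\lambda$ for every deterministic design. Identify a rule with one of its cells $\mathcal C$. The point $(P_1(\mathcal C),P_2(\mathcal C))$ lies in the convex hull of $(0,0)$, $(p,0)$, $(1,1-q)$ and their reflections. So $\Lambda\le\lambda$ at this point, which settles designs that use one rule.

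Suppose that the source uses $\mathcal C$ and the training data use a different rule $\mathcal C'$. If one rule is trivial, or if all four intersections of their cells are nonempty, then $R$ can match both target laws and $G=0$. Otherwise, after taking complements, $\mathcal C$ and $\mathcal C'$ are disjoint and do not cover $\cX$. If $P_2(\mathcal C)+P_1(\mathcal C')\le1$, then again $G=0$. In the remaining case, $P_2(\mathcal C')\le1-P_2(\mathcal C)<P_1(\mathcal C')$. Restricting to $R(\mathcal C)+R(\mathcal C')=1$ and using convexity,
\[
G\le\Lambda\big(P_1(\mathcal C'),1-P_2(\mathcal C)\big)\le\Lambda\big(P_1(\mathcal C'),P_2(\mathcal C')\big)\le\lambda .
\]

Next consider the rules $\{1\}$ and $[M-1]$, whose points are $(p,0)$ and $(1,1-q)$. Let $(u,v)$ and $(u',v')$ be their values in Lemma~\ref{lem:bin}. These pairs differ, and $u+\alpha v=u'+\alpha v'=\lambda$. Hence $u\ne u'$.

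Use the two rules with $\bb=(\frac12,\frac12)$ and $\ba=(\frac12+\omega,\frac12-\omega)$. Minimizing the terms of the two rules separately gives a lower bound on $G$. This bound is smooth in $\omega$, and by the envelope theorem it equals
\[
\lambda+\omega(u-u')+O(\omega^2).
\]
It exceeds $\lambda$ for a small $\omega$ of the right sign.

Finally, mix $P_1$ and $P_2$ with the same small amount of $U$. By convexity, $G\le\lambda$ persists for deterministic designs. By continuity, $G>\lambda$ persists for the mixed design. Lemma~\ref{lem:dual}(ii) completes the proof. \hfill$\square$

\section{Proof of Theorem~\ref{thm:many}}\label{app:many}

Put $m=M-L$. We construct $R$, $P_1$ and $P_2$ to which Lemma~\ref{lem:cert} applies with $k_0=m+1$. We start from an instance with $L$ symbols and add $m$ symbols of small mass. These create a chain of $m+1$ quantizers, all of which a balanced design must use.

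\subsection{The Construction}

Choose a pair $(p_1,p_2)$ of full support on $[L]$ such that $p_1/p_2$ is strictly increasing and
\[
D(p_2\|r)+\alpha D(p_1\|r)>\lambda,\qquad\text{where } r=(p_2+\alpha p_1)/(1+\alpha).
\]
This is possible because nearly disjoint supports give a value near $\lambda_\alpha$.

Let $(\alpha',\lambda')$ range over a small closed disc centered at $(\alpha,\lambda)$. Move $p_1$ and $p_2$ linearly toward $r=(p_2+\alpha'p_1)/(1+\alpha')$ until the corresponding value, which decreases strictly, is $\lambda'$. This gives \emph{base masses} $(r_z,r_z\eta_z,r_z\xi_z)_{z\in[L]}$ for $(R,P_1,P_2)$ that depend continuously on $(\alpha',\lambda')$. Here $\xi$ is positive and strictly decreasing, $\eta$ is positive and strictly increasing, and
\[
\xi_z+\alpha'\eta_z=1+\alpha',\qquad\sum_zr_z\big[\varphi(\xi_z)+\alpha'\varphi(\eta_z)\big]=\lambda' .
\]
All estimates below are uniform on the disc. For $z=1,2$, let
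\[
\bar\xi_z=\frac{\xi_z-\xi_{z+1}}{\log(\xi_z/\xi_{z+1})}
\]
be the logarithmic mean, and define $\bar\eta_z$ likewise.

The alphabet consists of \emph{heavy} symbols $1,\dots,L$ and \emph{light} symbols $x_1,\dots,x_m$. The symbol $x_l$ has \emph{kind} $1$ if $l$ is odd and kind $2$ if $l$ is even. Order the alphabet as
\begin{equation}\label{eq:ordering}
1,\ x_1,x_3,\dots,\ 2,\ x_2,x_4,\dots,\ 3,\ 4,\dots,L .
\end{equation}
Let $c_1=1$, let $c_2>0$ be a constant fixed below, and let $\delta>0$ be small. For $x_l$ of kind $z$, set
\[
R(x_l)=c_z\delta,\qquad
P_2(x_l)=c_z\delta\bar\xi_z+\frac{\delta^2\kappa_l}{\log(\xi_z/\xi_{z+1})},
\]
where $\kappa_l$ is a bounded parameter. Define $P_1(x_l)$ in the same way from $\eta$, with its own parameters. Choose the heavy masses so that splitting each light symbol of kind $z$ equally between the heavy symbols $z$ and $z+1$ would give exactly the base masses.

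For $S\subseteq[m]$, let $W_S$ be the following rule. Cell $z$ contains the heavy symbol $z$. A light symbol $x_l$ of kind $z$ goes to cell $z$ if $l\in S$, and to cell $z+1$ otherwise. Write $W_k=W_{[k]}$ for $0\le k\le m$, with $[0]=\emptyset$. These rules are interval partitions of \eqref{eq:ordering}.

\subsection{Prescribing the Maximizing Rules}

Let $\{0\}\subseteq\mathcal A\subseteq\{0,\dots,m\}$. We claim that, for small $\delta$, the $\kappa_l$ can be chosen continuously in $(\alpha',\lambda')$ so that the maximizers of $u(W)=D(P_2W\|RW)$ over $\cW_L$ are exactly the $W_k$ with $k\in\mathcal A$.

Merging two heavy symbols loses a positive constant. Suppose then that they are separated. Adding a small $R$-mass $\omega$ with ratio $P_2/R=t$ to cell $z$ changes $u$ by $\omega\tau_z(t)+O(\omega^2)$, where $\tau_z$ is the tangent to $\varphi$ at $\xi_z$. At $t=\bar\xi_z$ we have $\tau_z=\tau_{z+1}$, and all other tangents are strictly lower. So putting a light symbol of kind $z$ outside cells $z$ and $z+1$ loses order $\delta$. Every maximizer is therefore some $W_S$.

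Let $S$ index $i$ symbols of kind $1$ and $j$ symbols of kind $2$. For a change $(\Delta r,\Delta p)$ in the masses of cell $z$, the second-order Taylor term of $p\log(p/r)$ at the base is $(\Delta p-\xi_z\Delta r)^2/(2r_z\xi_z)$. Expanding about the base gives
\begin{equation}\label{eq:taylor}
u(W_S)-u(W_0)=\delta^2\Big[\sum_{l\in S}\kappa_l+A_1(i)+A_2(j)+Bij\Big]+O(\delta^3).
\end{equation}
Here $A_1$ and $A_2$ are convex quadratics that vanish at $0$ and do not depend on $\kappa$. The cross term comes from cell $2$ alone, and
\[
B=\frac{c_2(\xi_2-\bar\xi_1)(\bar\xi_2-\xi_2)}{r_2\xi_2}>0 .
\]

Define $\kappa^0$ by its partial sums. The first $i$ entries of kind $1$ sum to $-A_1(i)-\frac B2i(i-1)$, and the first $j$ entries of kind $2$ sum to $-A_2(j)-\frac B2j(j+1)$. These partial sums are strictly concave, so the entries strictly decrease within each kind. At $\kappa^0$, the bracket in \eqref{eq:taylor} is therefore at most
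\[
-\tfrac B2(i-j)(i-j-1)\le0,
\]
and it equals zero exactly when $S=[k]$ for some $k$.

The map $(\delta,\kappa)\mapsto\delta^{-2}\big(u(W_k)-u(W_0)\big)_{k=1}^m$ extends smoothly to $\delta=0$. There its Jacobian in $\kappa$ is triangular with unit diagonal. By the implicit function theorem, with the base masses as parameters, some $\kappa=\kappa^0+O(\delta)$ makes the $k$-th coordinate equal to $0$ for $k\in\mathcal A$ and to $-\delta$ otherwise. For small $\delta$, all other $W_S$ remain strictly worse. This proves the claim.

The same argument applies to $P_1$; its coefficient $B$ is also positive. For $P_2$, take $\mathcal A$ to consist of $0$, $m$ and the odd indices. For $P_1$, take $0$, $m$ and the even indices.

\subsection{A Sign Change Along the Chain}

Let $J_k^z$ be the decrease of $P_2W_k/RW_k$ from cell $z$ to cell $z+1$. Let $I_k^z$ be the corresponding increase of $P_1W_k/RW_k$. Both are positive, and $J_k^z=\alpha'I_k^z+O(\delta)$. Put
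\[
\zeta_k=\log\frac{J_k^2\,I_k^1}{J_k^1\,I_k^2},
\]
where the superscripts are cell indices. This is a smooth function of the cell masses and vanishes at the base masses. The cell masses of $W_0$ and $W_m$ are symmetric about the base. Hence, up to $O(\delta^2)$,
\[
\zeta_m=-\zeta_0=\frac\delta2\big(\gamma_1\lceil m/2\rceil+c_2\gamma_2\lfloor m/2\rfloor\big).
\]
Here $\gamma_z$ is the derivative of $\zeta$ at the base when $R$-mass with ratios $(\bar\xi_z,\bar\eta_z)$ is transferred from cell $z+1$ to cell $z$. It does not depend on $c_2$.

To compute $\gamma_1$, put
\[
t=\frac{\xi_1-\bar\xi_1}{\xi_1-\xi_2},\qquad t'=\frac{\bar\eta_1-\eta_1}{\eta_2-\eta_1}.
\]
The transfer changes $\xi_1$ at rate $-tJ^1/r_1$ and $\xi_2$ at rate $-(1-t)J^1/r_2$. So it changes $\log(J^2/J^1)$ at rate
\[
\frac t{r_1}-\frac{(1-t)(1+J^1/J^2)}{r_2}.
\]
The rate for $\log(I^2/I^1)$ is the same expression with $t'$ in place of $t$, because $I^1/I^2=J^1/J^2$ at the base. The logarithmic mean is smaller than the arithmetic mean, so $t>\frac12>t'$. Thus
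\[
\gamma_1=(t-t')\Big(\frac1{r_1}+\frac{1+J^1/J^2}{r_2}\Big)>0 .
\]
Fix $c_2$ small enough. Then, for all small $\delta$,
\begin{equation}\label{eq:sign}
\zeta_0<0<\zeta_m .
\end{equation}

\subsection{The Balance Equations}

Write $b_k'$ for the weight $\alpha b_k$ in \eqref{eq:bal}, and ignore normalization for now. For $0<k<m$, the support conditions require $b_k'=0$ if $k$ is odd and $a_k=0$ if $k$ is even. Put $e_k^z=a_kJ_k^z-b_k'I_k^z$.

The function \eqref{eq:bal} is constant if and only if it has no jump between consecutive symbols of \eqref{eq:ordering}. The rules $W_{k-1}$ and $W_k$ share their second cut when $k$ is odd, and their first cut when $k$ is even. Let $z(k)=2$ for odd $k$ and $z(k)=1$ for even $k$. The $m+2$ gaps to the left of the heavy symbol $3$ give
\begin{equation}\label{eq:chain}
e_0^1=0,\qquad e_{k-1}^{z(k)}+e_k^{z(k)}=0\quad(1\le k\le m),\qquad e_m^{z(m+1)}=0 .
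\end{equation}
The remaining gaps give
\begin{equation}\label{eq:rest}
\sum_ke_k^z=0\qquad(3\le z<L).
\end{equation}

We solve \eqref{eq:chain} from left to right, starting with $a_0=1$. The first equation gives $b'_0>0$, and then $\zeta_0<0$ gives $e_0^2<0$. For $0<k<m$, the $k$-th equation determines the one free weight of $W_k$. This weight is positive, because odd $k$ requires $e_k^2>0$ and even $k$ requires $e_k^1<0$.

At the last step there are two cases. If $m$ is odd, we need $e_m^1=0$ and a prescribed positive value of
\[
e_m^2=a_mJ_m^2(1-e^{-\zeta_m}).
\]
If $m$ is even, we need $e_m^2=0$ and a prescribed negative value of
\[
e_m^1=a_mJ_m^1(1-e^{\zeta_m}).
\]
In both cases \eqref{eq:sign} gives a unique solution, with $a_m,b'_m>0$.

So the solutions of \eqref{eq:chain} are the multiples of one vector, which gives positive weight to each of $W_0,\dots,W_m$. Summing the equations at the first cuts gives $\sum_ke_k^1=0$. Hence $\sum_kb'_k/\sum_ka_k=\alpha'+O(\delta)$.

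It follows that \eqref{eq:rest} can be satisfied by adjusting the $P_2$-masses of the heavy symbols $4,\dots,L$ in turn, each by $O(\delta)$. This changes neither \eqref{eq:chain} nor the differences $u(W_S)-u(W_0)$, and all other rules remain strictly worse. Now rescale $P_2$ by a factor $1+O(\delta)$ to make it a distribution, and rescale $\ba$ by the inverse factor. This preserves the equations. It changes every $u(W)$ by the same increasing affine map, so it also preserves the maximizers.

After dividing all weights by $\sum_ka_k$, we have a balanced design for the training ratio $\hat\alpha=\sum_kb'_k$. Every balanced design solves \eqref{eq:chain}, and so uses all $m+1$ rules.

\subsection{Matching the Parameters}

Let $\hat\lambda=\max_Wu(W)+\hat\alpha\max_WD(P_1W\|RW)$. For fixed small $\delta$, the pair $(\hat\alpha,\hat\lambda)$ is continuous in $(\alpha',\lambda')$ and equals $(\alpha',\lambda')+O(\delta)$. Thus
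\[
(\alpha',\lambda')\mapsto(\alpha,\lambda)+(\alpha',\lambda')-(\hat\alpha,\hat\lambda)
\]
maps the disc continuously into itself. By Brouwer's theorem it has a fixed point, and there $(\hat\alpha,\hat\lambda)=(\alpha,\lambda)$. Lemma~\ref{lem:cert} with $k_0=m+1$ completes the proof. \hfill$\square$

\end{document}
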